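# Principal components recover noisy functional data at the optimal uniform rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann and Jammoul proved that principal component analysis (PCA) recovers noisy curves uniformly, provided the curves lie in a finite-dimensional space whose dimension is known or consistently estimated. We remove this restriction and determine the optimal rate. Our main bound holds for an arbitrary covariance, with no condition on rank, population eigengaps or smoothness. It allows dependent curves, correlated noise and a data-driven number of components. For independent Gaussian curves, at least as many as grid points, PCA matches the best estimator that knows the law of the data. The loss is a constant factor plus a parametric term that is unavoidable in general. This gives a necessary and sufficient condition for uniform recovery. We also find the minimax rate, including logarithms, for general eigenvalue sequences.

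## 1. The problem and earlier results

Curves $X_1,\dots,X_T$ are observed with noise at common points $s_1,\dots,s_p$:
$$Y=X+E\in\mathbb R^{p\times T},\qquad X_{jt}=X_t(s_j).$$
The columns are $y_t=x_t+u_t$. Let $S=YY^\top/T$ have eigenvalues $\hat\gamma_1\ge\hat\gamma_2\ge\cdots$. For a cutoff $\theta$, define
$$\hat X^\theta=\mathbf 1(S>\theta)\,Y,$$
where $\mathbf 1(S>\theta)$ is a spectral projection. This is the estimator of Hörmann and Jammoul [1] with $L=\#\{i:\hat\gamma_i>\theta\}$ factors. We study the largest entrywise error $\|\hat X^\theta-X\|_\infty$.

The closest earlier results known to us are these.

* Hörmann and Jammoul [1], building on Fan, Liao and Mincheva [2], assume that the curves have dimension $L$. For fixed $L$ and standardized scores $f_t$, they obtain the rate $\max_t\|f_t\|\,(T^{-1/4}+T^{1/4}p^{-1/2})$. They also allow $L$ to grow subpolynomially.
* Ofner and Hörmann [3] obtain $(L/\lambda_L)\sqrt{1/p+\log p/T}$ for a single curve, where $\lambda_L$ is the smallest nonzero eigenvalue. They too assume finite rank and a consistent estimate of it.
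* Sharp entrywise bounds are known for low-rank signals separated from the noise [4, 5]. Liao, Tong, Wang and Xiu [6] treat a bounded rank that is overestimated by a bounded amount.
* For random graphs with infinite-rank kernels, Tang and Cape [7] give entrywise bounds that require an eigengap at least as large as the norm of the noise. Chatterjee's gap-free bounds [8] control the error averaged over all entries.

Functional data are typically infinite-dimensional, and their spectrum reaches the noise level without a large gap. Brownian motion is an example. The results above do not say when such curves can be recovered uniformly, or whether PCA does so optimally. We answer both questions.

## 2. Results

Throughout, $p,T\ge2$, $n=p+T$ and $h=\log n$. We write $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. A scalar added to a matrix means a multiple of the identity.

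**Assumption (N).** $E$ is independent of $X$, and one of the following holds for some $\sigma>0$.

* **(N1)** $E=A\Xi$. The deterministic matrix $A$ has at most $n^2$ columns, and its absolute row and column sums are at most $\sigma$. The rows $\xi_i\in\mathbb R^T$ of $\Xi$ are independent, and $\mathbb E e^{a^\top\xi_i}\le e^{\|a\|^2/2}$ for all $a$.
* **(N2)** $E$ is centred Gaussian with $\operatorname{Cov}(E_{jt},E_{is})=\Gamma_{ji}\Theta_{ts}$. The covariance matrices $\Gamma,\Theta$ satisfy $\max_j\sum_i|\Gamma_{ji}|\le\sigma^2$ and $\|\Theta\|\le1$.

The noise in [1] satisfies (N2) with $\Theta=I$.

**Assumption (X).** The $x_t$ are identically distributed with $\Sigma=\mathbb E x_tx_t^\top$, and $\|a^\top x_t\|_{\psi_2}\le\kappa\,(a^\top\Sigma a)^{1/2}$ for all $a$.

This covers every Gaussian process. It also covers Karhunen–Loève expansions with independent, uniformly sub-Gaussian standardized scores.

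Let $b(m)$ be the maximum over $t$ of the total variation distance between two laws: the joint law of $(x_t,u_t)$ and $(x_s,u_s)_{|s-t|\ge m}$, and the product of these two marginals. For independent data $b(1)=0$. For $\beta$-mixing data $b(m)\le3\beta(m)$.

For $\lambda>0$, put $K=\Sigma(\Sigma+\lambda)^{-1}$, $d(\lambda)=\operatorname{tr}K$ and
$$\rho(\lambda)=\lambda\max_jK_{jj}=\max_j\min_{k\in\mathbb R^p}\big\{(e_j-k)^\top\Sigma(e_j-k)+\lambda\|k\|^2\big\}.\tag{1}$$
The minimum is attained at $k=Ke_j$. Thus $\rho(\lambda)$ is the largest pointwise mean squared error of the best linear predictor when $\Sigma$ is known and the noise is white with variance $\lambda$. The $K_{jj}$ are ridge leverage scores [9]. Clearly
$$\lambda\, d(\lambda)/p\le\rho(\lambda),\qquad \rho(a\lambda)\le a\rho(\lambda)\quad(a\ge1).\tag{2}$$

We place the cutoff where the sample eigenvalues are least crowded. For $\theta\in[\lambda,2\lambda]$ let
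$$D(\theta)=\sup_{0<x\le1/2}x^{-1}\,\#\{i:|\hat\gamma_i-\theta|<x\lambda\}.$$
This function is lower semicontinuous. Let $\hat\theta$ be its smallest minimizer.

**Theorem 1 (uniform recovery for any covariance).** Assume (N) and (X). There are positive constants $C_0,C,c_0,c_1$, depending only on $\kappa$, with the following property. Let $m\ge1$ be an integer, put $\varepsilon=m(m+h)/T$, and suppose
$$\lambda\ge C_0\sigma^2(1+mp/T),\qquad \varepsilon\,(1+d(\lambda))\le c_0.\tag{3}$$
Then, with probability at least $1-Cn^{-10}-2Tb(m)$,
$$\|\hat X^\theta-X\|_\infty\le C\sqrt{\log n}\,\Big(\rho(\lambda)+\frac{\sigma^2m\log n}{T}\Big)^{1/2}\tag{4}$$
for every $\theta\in[\lambda,2\lambda]$ with $D(\theta)\le c_1/\varepsilon$. These cutoffs include $\hat\theta$. They fill $[\lambda,2\lambda]$ apart from a fraction at most $C\varepsilon\, d(\lambda)$.

Take $m=1$ for independent data and $m\asymp\log n$ under geometric mixing. In both cases, by (2), the second condition in (3) holds whenever the right side of (4) is a sufficiently small multiple of $\sigma$. Choosing $\lambda$ requires no knowledge of $\Sigma$. Overshooting it by a factor $a$ costs at most $\sqrt a$.

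**Theorem 2 (optimality at each covariance).** Let the $x_t$ be i.i.d. $N(0,\Sigma)$, assume (N2) with $\Theta=I$, and let $T\ge\log n$.

(a) If $\lambda\ge C_0\sigma^2(1+p/T)$, then with probability at least $1-Cn^{-10}$, (4) holds with $m=1$ for *every* $\theta\in[\lambda,2\lambda]$. In particular, for $p\le T$ and $\lambda=2C_0\sigma^2$,
$$\|\hat X^\theta-X\|_\infty\le C\sqrt{\rho(\sigma^2)\log T}+C\sigma\frac{\log T}{\sqrt T}.$$

(b) Suppose $\Gamma\succeq\nu\sigma^2I$ with $\nu>0$. Every estimator $\tilde X$, even one that knows $\Sigma$ and $\Gamma$, satisfies
$$\mathbb P\Big(\|\tilde X-X\|_\infty\ge\sqrt{\nu\rho(\sigma^2)\log T}\Big)\ge1-e^{-cT^{1/3}}.$$

Consequently, fix $\sigma,\nu$ and let $T\to\infty$ with $p\le T$. **Uniformly consistent recovery is possible if and only if $\rho(\sigma^2)\log T\to0$, and PCA then achieves it.** If $d(\sigma^2)\ge(p/T)\log T$, the first term in (a) dominates. Then no method, including any smoother, beats PCA by more than a constant factor.

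The next theorem also covers $p\gg T$. Fix $\lambda_1\ge\dots\ge\lambda_q>0$ with $q<p$. Let the noise entries be i.i.d. $N(0,\sigma^2)$, and let
$$x_t=\sum_{i\le q}\sqrt{\lambda_i}\,Z_{it}\,\phi_i$$
with i.i.d. standard normal $Z_{it}$. The unknown matrix $\Phi=(\phi_1,\dots,\phi_q)$ ranges over the class $\mathcal F$ defined by
$$\Phi^\top\Phi\succeq (p/4)I,\qquad \sum_{i\le l}\phi_i(j)^2\le4l\quad\text{for all }j,l.$$

**Theorem 3 (minimax rate).** Put
$$\omega=\sum_{i\le q}\min\Big(\lambda_i,\frac{\sigma^2}{p\wedge T}\Big),\qquad \psi=\sqrt{\omega\log n}+\frac{\sigma\log n}{\sqrt T}.$$
Fix $a\ge1$. Suppose $T^{1/a}\le p\le T^a$, $T\ge T_0(a)$, $\omega\le\sigma^2$ and $\lambda_1\ge\sigma^2\log p/T$.

For every $\Phi\in\mathcal F$, PCA with $\theta=C_0\sigma^2(1+p/T)$ has uniform error at most $C\psi$ with probability at least $1-Cn^{-10}$. Conversely, for every estimator there is a $\Phi\in\mathcal F$ under which its uniform error is at least $c(a)\psi$ with probability at least $1/2$.

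**Examples** (independent data, fixed $\sigma$).

* For rank $L$ we have $\omega\le\sigma^2L/(p\wedge T)$. The factor $L/\lambda_L$ of [3] becomes $\sqrt L$, up to logarithms, and the bound covers all curves at once.
* For $\lambda_i\asymp i^{-\alpha}$ with $\alpha>1$ and $q=p-1$, the minimax rate is $\sqrt{\log n}\,(p\wedge T)^{-(\alpha-1)/(2\alpha)}$.
* Suppose $\mathbb E(X_t(s)-X_t(s'))^2\le|s-s'|^{2H}$ and $s_j=j/p$. Averaging $N$ neighbouring points in (1) gives $\rho(\lambda)\le(N/p)^{2H}+\lambda/N$. For $\log p\asymp\log T$, (4) is then at most of order $\sqrt{\log n}\,(p\wedge T)^{-H/(2H+1)}$. Brownian motion has $H=1/2$.

Our last result makes no assumption on the signal.

**Theorem 4 (arbitrary signals).** Let $X$ be deterministic and assume (N). Let $\lambda\ge C_0\sigma^2(1+p/T)$ and $\tau^2=T\lambda$. Let $\ell_1$ and $\ell_2$ be the largest diagonal entries of $XX^\top(XX^\top+\tau^2)^{-1}$ and $X^\top X(X^\top X+\tau^2)^{-1}$. Put $R_i=\tau\sqrt{\ell_i}+\sigma\sqrt h$. With probability at least $1-Cn^{-10}$, the following hold for all $\theta\in[\lambda,2\lambda]$.

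(a) Every row of $\hat X^\theta-X$ has norm at most $CR_1$.

(b) If the columns of $E$ are independent, then
$$\|\hat X^\theta-X\|_\infty\le\|\tau^4(XX^\top+\tau^2)^{-2}X\|_\infty+CR_1R_2/\tau.$$
The first term can be dropped if all nonzero singular values of $X$ are at least $\tau$.

Under the assumptions of [1, Theorem 1], the $L$th singular value of $X$ has order $\sqrt{pT}$. With $f^*=\max_t\|f_t\|$, this gives $\ell_1=O_P(1/p)$ and $\ell_2=O_P((f^*)^2/T)$. Part (b) then yields the rate $(f^*+\sqrt h)\sqrt{h/(p\wedge T)}$ under that paper's own moment and dependence conditions.

**Scope.** The constants are not optimized, and we do not claim that the dependence on $m$ is sharp. The lower bounds concern independent Gaussian curves. Theorem 1 needs some assumption beyond second moments. A unit step at a uniform random location has the mean-square increments of Brownian motion, yet its values next to the jump cannot be recovered.

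## 3. Standard tools

"With high probability" (w.h.p.) means with probability at least $1-Cn^{-a}$ for any prescribed $a$, with constants depending on $a$. We may therefore intersect polynomially many such events. We use three standard facts.

* **(T1)** [10] If $M$ is symmetric and $\|a^\top\xi\|_{\psi_2}\le\|Ma\|$ for all $a$, then for each fixed $F$, w.h.p. $\|F\xi\|\le C(\|FM\|_{\rm F}+\sqrt h\,\|FM\|)$.
* **(T2)** (The net argument of [11, §4.4].) If $\|a^\top Eb\|_{\psi_2}\le C\sigma$ for all unit vectors $a,b$, then w.h.p. $\|E\|\le C\sigma\sqrt n$.
* **(T3)** [12, Theorem 9] Let $\zeta_1,\dots,\zeta_N$ be i.i.d. and satisfy (X) with second moment $M\preceq I$. If $N\ge\operatorname{tr}M+h$, then w.h.p. $\|N^{-1}\sum_i\zeta_i\zeta_i^\top-M\|\le C\sqrt{(\operatorname{tr}M+h)/N}$.

No centring is needed in (T1) or (T3), since one can multiply by independent random signs. The hypothesis of (T2) holds under (N), because $\|A\|\le\sigma$ and $\|\Gamma\|\le\sigma^2$.

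## 4. A row bound without eigengaps

The next lemma combines leave-one-out analysis [4, 5] with Wedin's perturbation argument [13]. Comparing two different cutoffs replaces the eigengap.

**Lemma 5.** Let $X$ be deterministic, assume (N), and let $\tau\ge C_1\sigma\sqrt n$ with $C_1$ large. Suppose $e_j=k_j+w_j$ are deterministic decompositions with
$$\|X^\top w_j\|^2+\tau^2\|k_j\|^2\le R^2\qquad(j\le p).$$
Let $U\Lambda V^\top$ be the part of the singular value decomposition of $Y$ with singular values above $\tau$. Then w.h.p.
$$\max_j\|w_j^\top YV\|\le C(R+\sigma\sqrt h).$$

*Proof.* W.h.p. $\|E\|\le\tau/8$. Put $\mathsf u=\max_j\|e_j^\top U\|$ and $\mathsf z=\max_j\|e_j^\top EV\|$. The identities
$$w_j^\top YV=w_j^\top XV+e_j^\top EV-k_j^\top EV,\qquad e_j^\top U=k_j^\top U+w_j^\top YV\Lambda^{-1}$$
give
$$\|w_j^\top YV\|\le2R+\mathsf z,\qquad \tau\mathsf u\le3R+\mathsf z.\tag{5}$$

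By the minimization formula in (1), each diagonal entry of $XX^\top(XX^\top+\tau^2)^{-1}$ is at most $R^2/\tau^2$. Taking the trace, $X$ has at most $d_0=17pR^2/\tau^2$ singular values above $\tau/4$. Note that $\sigma\sqrt{d_0}\le CR$.

Suppose $E=E'+a\xi^\top$, where $a$ is deterministic, $\|a\|\le\sigma$, and $\xi$ is independent of $E'$ and sub-Gaussian as in (N1). W.h.p. $\sigma\|\xi\|\le\tau/8$, and hence $\|E'\|\le\tau/4$. Put
$$Y'=X+E',\qquad P'=\mathbf 1(Y'Y'^\top\le\tau^2/4),\qquad Q'=\mathbf 1(Y'^\top Y'\le\tau^2/4).$$
Then $P'Y'=Y'Q'$ has norm at most $\tau/2$. Multiplying $U\Lambda=YV$ by $P'$, and $V\Lambda=Y^\top U$ by $Q'$, gives
$$\tau\|P'U\|\le\tfrac\tau2\|Q'V\|+\sigma\|\xi^\top V\|,\qquad \tau\|Q'V\|\le\tfrac\tau2\|P'U\|+\|\xi\|\,\|a\|_1\mathsf u.$$
Adding these,
$$\|Q'V\|\le\frac2\tau\big(\sigma\|\xi^\top V\|+\|\xi\|\,\|a\|_1\mathsf u\big).$$

The projection $I-Q'$ is independent of $\xi$, and has rank at most $d_0$ by Weyl's inequality. So (T1) gives $\|(I-Q')\xi\|\le C(\sqrt{d_0}+\sqrt h)$ w.h.p. Insert both bounds in $\|\xi^\top V\|\le\|(I-Q')\xi\|+\|\xi\|\|Q'V\|$ and rearrange:
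$$\|\xi^\top V\|\le C(\sqrt{d_0}+\sqrt h)+\frac{\tau\|a\|_1\mathsf u}{24\sigma^2}.\tag{6}$$

Under (N1), apply (6) with $\xi=\xi_i$ and $a=Ae_i$, and sum with weights $|A_{ji}|$.

Under (N2), rows with $\Gamma_{jj}=0$ are trivial. For the others take $\xi=E^\top e_j/\sqrt{\Gamma_{jj}}$ and $a=\Gamma e_j/\sqrt{\Gamma_{jj}}$. Then $\xi$ and $E'$ are uncorrelated, hence independent. Also $\|a\|^2\le\|\Gamma\|\le\sigma^2$ and $\sqrt{\Gamma_{jj}}\,\|a\|_1\le\sigma^2$.

In both cases $\mathsf z\le C(R+\sigma\sqrt h)+\tau\mathsf u/24$. Together with (5), this proves the lemma. ∎

For $P=\mathbf 1(S>\theta)$ and any decomposition $e_j=k+w$,
$$e_j^\top(\hat X^\theta-X)=w^\top PY-k^\top(I-P)Y+k^\top E-w^\top X.\tag{7}$$

**Proof of Theorem 4.** Take $k=XX^\top(XX^\top+\tau^2)^{-1}e_j$ and $w=e_j-k$, so that $\|X^\top w\|^2+\tau^2\|k\|^2\le\tau^2\ell_1$. Lemma 5 bounds the first term of (7) by $CR_1$ for all $\theta\ge\lambda$. The other terms are at most $CR_1$, because $\|(I-P)Y\|\le\sqrt2\,\tau$ and $\|E\|\le\tau$. This proves (a).

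For (b), $E^\top$ satisfies (N1) with $A=\sigma I$. So the same bounds hold for columns, with $R_2$ and the corresponding decomposition $e_t=k'+w'$. For $\Delta=\hat X^\theta-X$,
$$\Delta_{jt}=k^\top\Delta e_t+e_j^\top\Delta k'-k^\top\Delta k'+w^\top\hat X^\theta w'-w^\top Xw'.$$
The first three terms are at most $CR_1R_2/\tau$, by the row and column bounds and $\|\Delta\|\le3\tau$.

If the nonzero singular values of a matrix $M$ are at least $\tau$, then $|w^\top Mw'|\le\|M^\top w\|\|Mw'\|/\tau$. With $M=\hat X^\theta$ and Lemma 5, this bounds the fourth term by $CR_1R_2/\tau$.

Finally, $w^\top Xw'$ is the $(j,t)$ entry of $\tau^4(XX^\top+\tau^2)^{-2}X$. Taking $M=X$ proves the last assertion. ∎

## 5. Proof of Theorem 1

The difficulty is that $P=\mathbf 1(S>\theta)$ depends on $y_t$ and is discontinuous in the data. We delete a block of curves around $t$. We then expand $Py_t$ in a convergent series of terms that can be bounded by approximate independence.

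Write $d=d(\lambda)$, $\rho=\rho(\lambda)$, $k_j=Ke_j$ and $w_j=e_j-k_j$. Put
$$r^2=\rho+\frac{\sigma^2mh}{T},\qquad \delta=\frac{d+h+\sigma^2p/\lambda}{T}.$$
By (1)–(3),
$$w_j^\top\Sigma w_j+\lambda\|k_j\|^2\le\rho,\qquad \frac{\sigma^2m(d+h)}T\le r^2,\qquad m\delta\le c_0+\frac1{C_0}.\tag{8}$$
Define
$$\bar y_t=y_t/\sqrt T,\qquad B_t=\{s:|s-t|<m\},\qquad S_t=S-\sum_{s\in B_t}\bar y_s\bar y_s^\top.$$
Thus $|B_t|<2m$. Let $N_t(I)$ be the number of eigenvalues of $S_t$ in $I$.

We choose $c_1$ small, then $c_0\le c_1/80$ small and $C_0$ large. The constants $C$ do not depend on these choices.

### Step 1. A good event that does not depend on $\theta$

Let $W=(\Sigma+\lambda)^{-1/2}$. Split the times into residue classes modulo $m$, each of size at least $T/(2m)$. The joint law of a class of size $N$ is within $Nb(m)$ of the product law.

Apply (T3) in each class to $Wx_t$ and to the normalized scalars $w_j^\top x_t$. At an additional cost $Tb(m)$ in probability, w.h.p.
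$$\|WXX^\top W/T-K\|\le C\sqrt{m\delta},\qquad \|X^\top w_j\|^2\le2T\,w_j^\top\Sigma w_j.\tag{9}$$

By (T1) and (T2), w.h.p. $\|W\bar y_s\|^2\le C\delta$ for all $s$, and $\|WE\|^2/T\le C/C_0$. So $\|W(M-\Sigma)W\|\le1/10$ for every $M\in\{S,S_1,\dots,S_T\}$. That is,
$$0.9(\Sigma+\lambda)\preceq M+\lambda\preceq1.1(\Sigma+\lambda).\tag{10}$$
If the $i$th eigenvalue of $M$ is at least $\lambda/2$, then that of $\Sigma$ is at least $\lambda/3$. Therefore
$$M\text{ has at most }4d\text{ eigenvalues in }[\lambda/2,\infty).\tag{11}$$

Next, condition on $X$. Apply Lemma 5 with the columns in $B_t$ set to zero, $\tau^2=T\lambda/2$ and $R^2=2T\rho$. Zeroing columns preserves (N), and the hypothesis on $R$ holds by (8) and (9). Also, (T1) gives $\|E^\top w_j\|^2\le C\sigma^2T$, since $\|w_j\|\le1$. Hence, w.h.p. on the event (9), for all $j,t$,
$$w_j^\top S_t\mathbf 1(S_t>\lambda/2)w_j\le Cr^2,\qquad w_j^\top S_tw_j\le C(r^2+\sigma^2).\tag{12}$$
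By (T1), w.h.p. we also have
$$|w_j^\top y_t|\le C\sqrt h\,(r+\sigma),\qquad |k_j^\top u_t-w_j^\top x_t|\le C\sqrt h\,r.\tag{13}$$

Suppose for a moment that $y_t$ is independent of $S_t$. As $I$ ranges over intervals, there are at most $p^2+1$ projections $\mathbf 1_I(S_t)$. Condition on $S_t$ and apply (T1) to $y_t$, with $M=C(\Sigma+\lambda)^{1/2}$ and with $F$ equal to each of
$$(S_t+\lambda)^{-1/2}\mathbf 1_I(S_t),\qquad w_j^\top\mathbf 1_I(S_t),\qquad k_j^\top\mathbf 1_I(S_t).$$
The resulting event depends only on $(y_t,S_t)$. Under the true law, its probability is therefore smaller by at most $b(m)$. At a second cost $Tb(m)$, and using (10), we get for all $t,j,I$
$$\|(S_t+\lambda)^{-1/2}\mathbf 1_I(S_t)\bar y_t\|^2\le C\,\frac{N_t(I)+h}{T},\tag{14}$$
$$|a^\top y_t|\le C\sqrt h\,\|(S_t+\lambda)^{1/2}a\|\quad\text{for }a=\mathbf 1_I(S_t)w_j\text{ and }a=\mathbf 1_I(S_t)k_j.\tag{15}$$
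The rest of the proof is deterministic on the intersection of these events.

### Step 2. Most cutoffs are admissible

Put $D_0=c_1/\varepsilon$, so that $80\le D_0\le T$. Each $\theta$ with $D(\theta)>D_0$ is the centre of an interval $I\subset(\lambda/2,\infty)$ with
$$|I|<2\lambda\,\#\{i:\hat\gamma_i\in I\}/D_0.$$
By Vitali's covering lemma and (11), these $\theta$ have total measure at most $40\lambda d/D_0\le\lambda/2$. In particular $D(\hat\theta)\le D_0$. This proves the last two assertions of the theorem.

From now on fix $\theta$ with $D(\theta)\le D_0$, and put $\eta_0=\lambda/(4D_0)$. The distance from $\theta$ to the spectrum of $S$ is at least $4\eta_0$.

### Step 3. Stability under deletion of a block

**Lemma 6.** The number $\theta$ is not an eigenvalue of any $S_t$, and
$$\bar y_s^\top|S_t-\theta|^{-1}\bar y_s\le\frac1{4m}\qquad\text{for all }t\text{ and all }s\in B_t.\tag{16}$$

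Curves near the ends of $B_t$ need not be nearly independent of $S_t$. We reach them by a continuity argument in the imaginary part of the spectral parameter, as in proofs of local laws [14].

*Proof.* For symmetric $M$ and $\eta>0$, set
$$\mathcal R_M(\eta)=(M-\theta-\mathrm i\eta)^{-1},\qquad |a|_{M,\eta}^2=\int_\eta^\infty\|\mathcal R_M(\eta')a\|^2\,d\eta'.$$
Diagonalizing $M$ gives
$$a^\top(|M-\theta|+\eta)^{-1}a\le|a|^2_{M,\eta}\le2a^\top(|M-\theta|+\eta)^{-1}a,\qquad \|\mathcal R_M(\eta)a\|^2\le\frac2\eta|a|_{M,\eta}^2.\tag{17}$$

We first bound $Q_0=\max_t|\bar y_t|^2_{S_t,\eta_0}$ using (17). An eigenvalue $\gamma$ with $|\gamma-\theta|\ge\lambda/2$ satisfies $|\gamma-\theta|\ge(\gamma+\lambda)/7$. By (10), these eigenvalues contribute at most $C\|W\bar y_t\|^2\le C\delta$.

Cover the other eigenvalues by the intervals
$$I_l=\{\gamma:|\gamma-\theta|<\min(2^l\eta_0,\lambda/2)\},\qquad 0\le l\le\lceil\log_2(2D_0)\rceil.$$
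There are at most $Ch$ of them. Since $S-S_t$ is positive semidefinite of rank less than $2m$, interlacing and $D(\theta)\le D_0$ give $N_t(I_l)\le2^l+2m$. By (14), these eigenvalues contribute at most
$$C\sum_l\frac{\lambda(2^l+m+h)}{T\,2^l\eta_0}\le\frac{CD_0(m+h)}T=\frac{Cc_1}m.$$
By our choice of constants, $Q_0\le1/(100m)$.

Now let $Q(\eta)=\max_t\max_{s\in B_t}|\bar y_s|^2_{S_t,\eta}$. Suppose $Q(\eta)\le1/(4m)$ for some $\eta\ge\eta_0$. Integrating $\partial_\eta\mathcal R=\mathrm i\mathcal R^2$ and applying Cauchy–Schwarz gives
$$|\bar y_{s'}^\top\mathcal R_{S_t}(\eta')\bar y_s|\le\frac1{4m}\qquad(\eta'\ge\eta,\ s,s'\in B_t).$$
The resolvent identity reads
$$\mathcal R_{S_t}-\mathcal R_S=\sum_{s'\in B_t}\mathcal R_S\,\bar y_{s'}\bar y_{s'}^\top\,\mathcal R_{S_t}.\tag{18}$$
Put $\mathsf a=\max_s|\bar y_s|_{S,\eta}$. Apply (18) to $\bar y_s$ and take $L^2$ norms on $(\eta,\infty)$:
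$$\big|\,|\bar y_s|_{S_t,\eta}-|\bar y_s|_{S,\eta}\big|\le\mathsf a/2\qquad(s\in B_t).$$
The case $s=t$ gives $\mathsf a\le2\sqrt{Q_0}$. The general case then gives $Q(\eta)\le9Q_0<1/(4m)$.

The function $Q$ is continuous and tends to zero at infinity. So both bounds hold for every $\eta\ge\eta_0$.

At $\eta=\eta_0$, (17) and (18) yield
$$\|\mathcal R_{S_t}(\eta_0)\|\le\frac1{4\eta_0}+\frac{24mQ_0}{\eta_0}<\frac1{2\eta_0}.$$
Hence $|S_t-\theta|\succeq\eta_0I$. By (17), the left side of (16) is at most $2Q(\eta_0)\le18Q_0<1/(4m)$. ∎

### Step 4. An expansion for the spectral projection

For symmetric $M$ not having $\theta$ as an eigenvalue, define
$$G_M(v)=\begin{cases}e^{-v(M-\theta)}\mathbf 1(M>\theta),&v>0,\\ -e^{-v(M-\theta)}\mathbf 1(M<\theta),&v<0.\end{cases}$$
This is the classical Green function of $\partial_v+M-\theta$. It satisfies
$$G_S(0+)=P,\qquad G_S(0-)=-(I-P),\qquad \int e^{\mathrm i\eta v}G_M(v)\,dv=\mathcal R_M(\eta)\quad(\eta\in\mathbb R).$$
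By uniqueness of Fourier transforms and continuity, (18) becomes, for $v\ne0$,
$$G_S(v)y_t=G_{S_t}(v)y_t-\sum_{s\in B_t}\int G_S(v-v')y_s\,\big[\bar y_s^\top G_{S_t}(v')\bar y_t\big]\,dv'.\tag{19}$$

For $s\in B_t$, let $\mu_{st}(v)=|\bar y_s^\top G_{S_t}(v)\bar y_t|$. For every interval $J\subset(0,\infty)$ of length at most $1/\lambda$, we have
$$\int_{\mathbb R}\mu_{st}\le\frac1{4m},\qquad \sup_{v<0}\mu_{st}(v)\le\frac\lambda{2m},\qquad \sigma\int_J\mu_{st}\le\frac{Cr}m.\tag{20}$$

The first bound follows from Cauchy–Schwarz, (16) and $\int|G_M(v)|\,dv=|M-\theta|^{-1}$. The second follows from (16) and $\mathbf 1(S_t<\theta)\preceq2\lambda|S_t-\theta|^{-1}$.

For the third, note that $\int_Je^{-v(\gamma-\theta)}dv\le4/(\gamma+\lambda)$ when $\gamma>\theta$. By (11) and (14),
$$\int_J\bar y_t^\top G_{S_t}(v)\bar y_t\,dv\le C(d+h)/T.$$
Cauchy–Schwarz and (16) give $\int_J\mu_{st}\le C\sqrt{(d+h)/(mT)}$. Now use (8).

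**Lemma 7.** Let $\mathbb H$ be $(0,\infty)$ or $(-\infty,0)$, and let $a\in\mathbb R^p$. Suppose
$$|a^\top G_{S_t}(v)y_t|\le\alpha_0+\alpha_1(v)\qquad\text{for all }t\text{ and }v\ne0,$$
where $\alpha_1\ge0$ vanishes on $\mathbb H$. Suppose also
$$\int_{\mathbb H}\mu_{st}(v')\,\alpha_1(v-v')\,dv'\le\alpha_0/m\qquad\text{for all real }v,\text{ all }t\text{ and all }s\in B_t.$$
Then $|a^\top G_S(v)y_t|\le10\alpha_0$ for all $t$ and all $v\in\mathbb H$.

*Proof.* Iterate (19). The remainder tends to zero, because $G_S$ is bounded and $\sum_{s\in B_t}\int\mu_{st}\le1/2$. The term of order $l$ is bounded by a sum, over at most $(2m)^l$ chains $t=s_0,s_1,\dots,s_l$, of
$$\int\prod_{i=1}^l\mu_{s_is_{i-1}}(v_i)\,\big[\alpha_0+\alpha_1(v-v_1-\dots-v_l)\big]\,dv_1\cdots dv_l.$$
The $\alpha_0$ parts total at most $2^{-l}\alpha_0$.

For $v\in\mathbb H$, the $\alpha_1$ part vanishes unless some $v_i$ lies in $\mathbb H$. Integrate over that variable first. The $\alpha_1$ parts then total at most
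$$(2m)^l\cdot l\,(4m)^{1-l}\alpha_0/m=4l\,2^{-l}\alpha_0.$$
Summing over $l\ge0$ gives $10\alpha_0$. ∎

### Step 5. Conclusion

Fix $j$, and write $w=w_j$ and $k=k_j$. If $\chi$ is a standard exponential variable, then
$$G_M(v)=\mathbf 1(M>\theta)-\mathbb E_\chi\mathbf 1(M>\theta+\chi/v)\qquad(v\neq0),\tag{21}$$
as one checks on each eigenvector.

*The vector $w$.* By (12), (13) and (15),
$$|w^\top\mathbf 1(S_t>\gamma)y_t|\le C\sqrt h\times\begin{cases}r,&\gamma\ge\lambda/2,\\ (r+\sigma)\sqrt{\lambda/\gamma},&0<\gamma<\lambda/2,\\ r+\sigma,&\gamma<0.\end{cases}$$
For $v<0$, the variable $\theta+\chi/v$ has density at most $|v|e^{-\lambda|v|/2}$ on $(0,\lambda/2)$. It is negative with probability at most $e^{-\lambda|v|}$. So (21) gives
$$|w^\top G_{S_t}(v)y_t|\le C\sqrt h\,r+C\sqrt h\,\sigma e^{-\lambda|v|/4}\,\mathbf 1(v<0).$$
Split $(0,\infty)$ into intervals of length $1/\lambda$. The third bound in (20) then shows that Lemma 7 applies with $\mathbb H=(0,\infty)$ and $\alpha_0=C\sqrt h\,r$. Letting $v\downarrow0$,
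$$|w^\top Py_t|\le C\sqrt h\,r.$$

*The vector $k$.* By (8) and (15),
$$|k^\top\mathbf 1(S_t\le\gamma)y_t|\le C\sqrt h\,r\sqrt{1+\max(\gamma,0)/\lambda}.$$
Taking complements in (21) gives
$$|k^\top G_{S_t}(v)y_t|\le C\sqrt h\,r+C\sqrt h\,r\,(\lambda v)^{-1/2}\,\mathbf 1(0<v<1/\lambda).$$
The last term has integral at most $C\sqrt h\,r/\lambda$. By the second bound in (20), Lemma 7 applies with $\mathbb H=(-\infty,0)$ and $\alpha_0=C\sqrt h\,r$. Letting $v\uparrow0$,
$$|k^\top(I-P)y_t|\le C\sqrt h\,r.$$

Inserting these two bounds and (13) in (7) proves (4). ∎

## 6. Optimality

### Proof of Theorem 2

(a) By (T1), w.h.p. $\|X^\top w_j\|^2\le CT\,w_j^\top\Sigma w_j$ for all $j$. The minimization formula in (1) then gives $\tau^2\ell_1\le CT\rho(\lambda)$. By Theorem 4(a), every row of $\hat X^\theta-X$ has squared norm at most $C(T\rho(\lambda)+\sigma^2h)$, for all $\theta\in[\lambda,2\lambda]$.

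For $0\le L\le p$, let $\Delta_L$ be the error of PCA with $L$ components. Set $\Delta_L=0$ if this choice splits a repeated eigenvalue, which no cutoff does.

For orthogonal $O$, the map $(X,E)\mapsto(XO,EO)$ preserves the law of the data and leaves $S$ unchanged. It sends $\Delta_L$ to $\Delta_LO$. So each row of $\Delta_L$ is spherically symmetric. By concentration on the sphere, w.h.p.
$$|(\Delta_L)_{jt}|\le C\sqrt{h/T}\,\|e_j^\top\Delta_L\|\qquad\text{for all }j,t,L.$$
This proves (4). The special case follows from (2).

(b) Choose $j$ attaining the maximum in $\rho(\sigma^2)$. Given $Y$, the variables $X_{j1},\dots,X_{jT}$ are independent and normal. Since $\nu\le1$, their common variance satisfies
$$\min_k\{(e_j-k)^\top\Sigma(e_j-k)+k^\top\Gamma k\}\ge\nu\rho(\sigma^2).$$
Among intervals of a given length, a normal law gives most mass to the one centred at its mean. So, with $g$ standard normal, the probability of an error below the stated bound is at most
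$$\mathbb P(|g|<\sqrt{\log T})^T\le(1-cT^{-2/3})^T\le e^{-cT^{1/3}}.\qquad∎$$

### Proof of Theorem 3

**Upper bound.** Let $\lambda=C_0\sigma^2(1+p/T)$ and $l=\#\{i:\lambda_i>\lambda/p\}$. Fix $j$. Let $k$ be the least-norm solution of $\phi_i^\top k=\phi_i(j)\mathbf 1(i\le l)$ for $i\le q$. Then $\|k\|^2\le16l/p$. Summation by parts gives
$$(e_j-k)^\top\Sigma(e_j-k)=\sum_{i>l}\lambda_i\phi_i(j)^2\le\sum_i\min(\lambda_i,\lambda/p)\,\phi_i(j)^2\le4\sum_i\min(\lambda_i,\lambda/p).$$
Hence $\rho(\lambda)\le20\sum_i\min(\lambda_i,\lambda/p)\le C\omega$. Apply Theorem 2(a).

**Lower bound.** It suffices to obtain each term of $\psi$ separately. Note that $\log p\asymp\log T\asymp\log n$. We use the discrete cosine vectors in $\mathbb R^N$. They are orthogonal, have squared norm $N$ and entries bounded by $\sqrt2$, and the first is the all-ones vector.

*First term, $p\le T$.* Take the $\phi_i$ to be cosine vectors. By (2),
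$$\rho(\sigma^2)\ge\sum_i\frac{\lambda_i\,\sigma^2/p}{\lambda_i+\sigma^2/p}\ge\frac\omega2.$$
Apply Theorem 2(b).

*First term, $p>T$.* Fill the first $p-1$ rows of $\Phi$ with cosine vectors of $\mathbb R^{p-1}$. Put $\omega_i=\min(\lambda_i,\sigma^2/T)$. Draw the last row at random by
$$\sqrt{\lambda_i}\,\phi_i(p)=\vartheta_i:=g_i\sqrt{\omega_i/5},$$
with i.i.d. standard normal $g_i$. Then $\Phi\in\mathcal F$ unless $\max_l l^{-1}\sum_{i\le l}g_i^2>20$. By Doob's inequality for reverse martingales, this has probability at most $0.05$.

Reveal $Z$ to the estimator. Given $Z$, the last row of $X$ is $Z^\top\vartheta\sim N(0,\Omega)$, where $\Omega=Z^\top\operatorname{diag}(\omega_i/5)Z$. The other rows carry no information about $\vartheta$. So the posterior of the last row is Gaussian with covariance $\sigma^2\Omega(\Omega+\sigma^2)^{-1}$.

Chevet's inequality [11, §8.7] gives
$$\mathbb E\|\Omega\|^{1/2}\le C(\sqrt\omega+\sqrt{T\omega_1})\le C\sigma.$$
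With probability at least $0.95$, the posterior covariance therefore dominates $c\,\Omega$. By Anderson's inequality, for every estimator and every $x>0$,
$$\mathbb P(\|\tilde X-X\|_\infty<x)\le0.05+\mathbb P(\sqrt c\,\|Z^\top\vartheta\|_\infty<x).$$

The vector $Z^\top\vartheta$ is distributed as $\|\vartheta\|$ times an independent standard normal vector in $\mathbb R^T$. Moreover $\mathbb Ee^{-z\|\vartheta\|^2}\le(1+2z\omega/5)^{-1/2}$ for $z>0$. By Markov's inequality, $\|\vartheta\|^2\ge c\,\omega$ with probability at least $0.95$.

So for $x$ a small multiple of $\sqrt{\omega\log T}$, the right side above is at most $0.15$. Discard the prior mass outside $\mathcal F$. Some $\Phi\in\mathcal F$ then gives error at least $x$ with probability at least $0.8$.

*Second term.* Start with the cosine vectors of $\mathbb R^p$. Add $\zeta e_J$ to $\phi_1$, where $J$ is uniform on $\{1,\dots,p\}$ and
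$$\zeta^2\lambda_1=\frac{\sigma^2\log p}{10T}.$$
Since $\zeta^2\le1/10$, all these matrices lie in $\mathcal F$.

Reveal $Z$. The Kullback–Leibler divergence between any two of the $p$ models, averaged over $Z$, is $\zeta^2\lambda_1T/\sigma^2=(\log p)/10$. By Fano's inequality, any guess of $J$ is wrong with probability at least $0.65$ when $p\ge16$.

For the same $Z$, any two of the signal matrices are at uniform distance $\zeta\sqrt{\lambda_1}\max_t|Z_{1t}|$. An estimator with error less than half this distance identifies $J$. With probability at least $0.95$, the distance is at least $c\sigma\sqrt{\log p\,\log T/T}$. So under some $\Phi\in\mathcal F$, the error is at least $c(a)\sigma\log n/\sqrt T$ with probability at least $0.6$. ∎

## References

1. S. Hörmann and F. Jammoul. Consistently recovering the signal from noisy functional data. *J. Multivariate Anal.* 189 (2022). arXiv:2012.05051.
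2. J. Fan, Y. Liao and M. Mincheva. Large covariance estimation by thresholding principal orthogonal complements. *J. R. Stat. Soc. B* 75 (2013).
3. M. Ofner and S. Hörmann. Covariate-informed reconstruction of partially observed functional data via factor models. arXiv:2305.13152.
4. E. Abbe, J. Fan, K. Wang and Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48 (2020).
5. Y. Chen, Y. Chi, J. Fan and C. Ma. Spectral methods for data science: a statistical perspective. *Found. Trends Mach. Learn.* 14 (2021).
6. Y. Liao, X. Tong, W. Wang and D. Xiu. Fixed-order PCA: theory for overestimated factor models. arXiv:2605.18448.
7. M. Tang and J. Cape. Eigenvector fluctuations and limit results for random graphs with infinite rank kernels. arXiv:2501.15725.
8. S. Chatterjee. Matrix estimation by universal singular value thresholding. *Ann. Statist.* 43 (2015).
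9. A. El Alaoui and M. Mahoney. Fast randomized kernel ridge regression with statistical guarantees. *NeurIPS* (2015).
10. D. Hsu, S. Kakade and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17 (2012).
11. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
12. V. Koltchinskii and K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23 (2017).
13. P.-Å. Wedin. Perturbation bounds in connection with singular value decomposition. *BIT* 12 (1972).
14. A. Knowles and J. Yin. Anisotropic local laws for random matrices. *Probab. Theory Related Fields* 169 (2017).
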